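\documentclass[prb,preprint,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}

\begin{document}

\title{Ground states and onset of metastability in multifacet 0-$\pi$ long Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Long Josephson junction, sine-Gordon, semifluxon, metastable state, Peierls--Nabarro barrier}


\begin{abstract}
We study analytically the stable states of a long Josephson junction with $N$ phase discontinuity points, inner facets of length $a$ and edge facets of length $\beta a$. For even $N$ its flat phase state is known to lose stability at a crossover distance $a_c\propto N^{-1/2}$. We determine a second crossover distance $a_m$, at which stable states other than the ground state first appear. For $\beta\ne1/2$ we find all stable states in the limit $N\to\infty$ at fixed $Na^2$. The metastable ones appear at equally spaced values of $Na^2$, given by a complete elliptic integral. For equal facets and even $N$ the ratio $a_m/a_c$ tends to $0.897\ldots$, so the junction is multistable while its ground state is still flat. For $\beta=1/2$ we prove that the exponent changes and $a_m$ is of order $N^{-1/4}$. We also reduce the calculation of $a_c$ to one explicit equation, and show that the nonflat ground state is antiferromagnetically ordered for all $N$ and $a$ if and only if $\beta\le1$.
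\end{abstract}

\maketitle

\section{Introduction}

Long Josephson junctions (LJJs) whose critical current density changes sign can be made from cuprate grain boundaries~\cite{Tsuei}, zigzag ramp contacts~\cite{Smilde} and ferromagnetic barriers of stepped thickness~\cite{Weides}. A boundary between a 0 facet and a $\pi$ facet can carry a spontaneous vortex with half a flux quantum~\cite{Bulaevskii}. Chains of such semifluxons have been imaged in zigzag junctions~\cite{Hilgenkamp}. To store information in these chains, or to prepare a definite state, one needs to know how many stable states a junction has.

Zenchuk and Goldobin~\cite{ZG}, following Refs.~\cite{Kato,GKK}, studied $N$ equidistant discontinuity points. They derived a system of transcendental equations for the facet length $a_c$ at which the flat phase state gives way to an antiferromagnetically (AFM) ordered chain, and found $a_c\propto N^{-1/2}$. In their bifurcation diagram the flat state is the only solution below $a_c$. Further branches, expected at larger $a$, were left open.

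Junctions with one or two discontinuities have since been analyzed in detail~\cite{Susanto,Derks,Ahmad}, and a metastable pair of equal semifluxons is known from simulations~\cite{GKK}. For many short facets there is a coarse-grained equation, which supports fractional (splintered) vortices~\cite{Mints,BK}. Moshe \emph{et al.}~\cite{Moshe} derived its boundary conditions and used them to find penetration fields and critical currents. The uniqueness of a solution lying between $0$ and $\pi$ is known from the theory of clines in population genetics~\cite{Henry}. To our knowledge, the number of stable states of a multifacet junction and the facet length at which a second one appears have not been determined.

In this work we solve this problem for large $N$. Depending on the edge facets, metastability sets in at $a\sim N^{-1/2}$, with a coefficient that we find exactly, or only at $a\sim N^{-1/4}$. The second law comes from a pinning energy that is invisible in the coarse-grained equation. Lower bounds for such exponentially small quantities usually require showing that a Stokes constant is nonzero~\cite{GL}. We obtain the bound we need from analyticity in the facet length.

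In section~\ref{Sec:Model} we describe the ground state for arbitrary facets. In section~\ref{Sec:ac} we give the equation for $a_c$. Section~\ref{Sec:am} contains the main results, on metastable states, and section~\ref{Sec:Concl} summarizes them. The estimates needed for $\beta=1/2$ are proved in the appendices.

\section{Model and ground state}
\label{Sec:Model}

We consider a finite LJJ $x_0\le x\le x_{N+1}$ with discontinuity points $x_1<\dots<x_N$, without applied field or bias current. The facet length $a$ is measured in units of the Josephson length, and the coordinate $x$ in units of $a$. The continuous part of the phase obeys
\begin{equation}
 \mu''=a^2J(x)\sin\mu,\qquad \mu'(x_0)=\mu'(x_{N+1})=0, \label{sG}
\end{equation}
where $J=(-1)^j$ for $x_j<x<x_{j+1}$. The energy and its second variation are
\begin{equation}
 E[\mu]=\int\left(\tfrac12\mu'^2-a^2J\cos\mu\right)dx,\qquad
 Q_\mu[u]=\int\left(u'^2+a^2Ju^2\cos\mu\right)dx .
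\end{equation}
A state is \emph{stable} if it is a local minimum of $E$ in the Sobolev space $H^1$. For this $Q_\mu\ge0$ is necessary and $Q_\mu>0$ is sufficient. A stable state that is not a global minimum is \emph{metastable}, and $a_m$ is the infimum of the $a$ for which one exists. We count all states $\pm\mu+2\pi n$ as one. The \emph{folding} $\mu\to\arccos(\cos\mu)$ brings any phase into $[0,\pi]$ without changing $E$.

The points $x_j$ are arbitrary for now. The \emph{equidistant} junction has
\[
 x_j=j-\tfrac12\quad(1\le j\le N),\qquad x_0=\tfrac12-\beta,\qquad x_{N+1}=N-\tfrac12+\beta ,
\]
with $0<\beta<\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Ground state for arbitrary facets}
\label{Sec:GS}

We need the uniqueness result of Ref.~\cite{Henry} in the form of an energy identity. Let $g$ solve Eq.~(\ref{sG}) with $0<g<\pi$. The function $w=g'/\sin g$ satisfies
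\begin{equation}
 w'=a^2J-w^2\cos g. \label{Ric}
\end{equation}
We use this to eliminate $J$ from $E$ and integrate by parts. On any interval $[\xi_1,\xi_2]$, and for any $\mu$, the result is
\begin{align}
 E[\mu]-E[g]&=I[\mu]-\big[w(\cos\mu-\cos g)\big]_{\xi_1}^{\xi_2}, \label{Id}\\
 I[\mu]&=\frac12\int\left[(\mu'-w\sin\mu)^2+w^2(\cos\mu-\cos g)^2\right]dx. \label{I}
\end{align}
On the whole junction the boundary term vanishes. Since $g''\ne0$ inside the facets, $w\ne0$ almost everywhere, so $g$ is the only ground state. The second-order part of Eq.~(\ref{Id}) is
\begin{equation}
 Q_g[u]=\int\left[(u'-wu\cos g)^2+g'^2u^2\right]dx>0. \label{Qg}
\end{equation}

For the flat state $\mu=0$ we use instead
\[
 E[\mu]-E[0]=\tfrac12Q_0[2\sin(\mu/2)]+\tfrac12\int\mu'^2\sin^2(\mu/2)\,dx .
\]
If $Q_0\ge0$, then $Q_0[1]=a^2\int J\,dx>0$, because a constant is not a zero mode. Hence $\mu=0$ is the only ground state. The state $\mu=\pi$ is covered by the symmetry $(J,\mu)\to(-J,\pi-\mu)$. If neither $Q_0$ nor $Q_\pi$ is nonnegative, a folded minimizer of $E$ is a nonconstant solution. It cannot touch $0$ or $\pi$, since its derivative would vanish there.

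The form $Q_0/a^2$ decreases with $a$ and is indefinite for large $a$. For small $a$ the lowest eigenvalue of $Q_0$ is $a^2\langle J\rangle+O(a^4)$. We conclude:
\begin{enumerate}
 \item The ground state is unique. It is flat for $a\le a_c$ and lies strictly between $0$ and $\pi$ for $a>a_c$. Here $a_c>0$ exactly when $\int J\,dx\neq0$.
 \item Every metastable state is nonconstant and equals a multiple of $\pi$ at some point.
\end{enumerate}

\subsection{Range of AFM order}

The polarity of the vortex at $x_j$ is the sign of the magnetic field $g'(x_j)$. To find it, we first show that the folded ground state satisfies
\begin{equation}
 g(x_0)<\frac\pi2\qquad\text{if}\quad\int_{x_0}^xJ\,dx\ge0\ \text{ for all }x. \label{edge}
\end{equation}
A flat ground state must be $0$ under this condition. Suppose that $g$ is nonflat and $g(x_0)\ge\pi/2$. Then $w>0$ just to the right of $x_0$, and $g>\pi/2$ up to the next zero $x_*$ of $w$. Equation~(\ref{Ric}) gives $w(x_*)>a^2\int_{x_0}^{x_*}J\,dx\ge0$, a contradiction.

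Now let $g$ be nonflat, and let $\int_{x_0}^xJ\,dx$ attain its global maximum at $x_j$. Cut the junction there, and let $g_L$ and $g_R$ be the ground states of the two parts. By Eq.~(\ref{edge}) and symmetry, $g_L(x_j)<\pi/2<g_R(x_j)$. On its own part, neither has a higher energy than $g$. Adding the two identities (\ref{Id}), we get
\[
 w(x_j)\left[\cos g_L(x_j)-\cos g_R(x_j)\right]\ge I[g_L]+I[g_R]>0 .
\]
Thus $g'(x_j)>0$. In the same way $g'(x_j)<0$ at a global minimum.

In the equidistant junction with $\beta\le1$, the $x_j$ are alternately global maxima and minima. The ground state is therefore AFM ordered for every $N$ and every $a>a_c$.

The condition $\beta\le1$ is sharp. Equation~(\ref{Ric}) gives $w(x_1)=\beta a^2+O(a^4)$ and $w(x_2)=(\beta-1)a^2+O(a^4)$, uniformly in $N$. For $\beta>1$ and small $a>a_c$, the first two vortices thus have the \emph{same} polarity. Such $a$ exist for all large $N$, because $a_c\to0$.

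\section{Crossover distance}
\label{Sec:ac}

From here on the junction is equidistant. For odd $N$ or $\beta=1/2$ we have $a_c=0$, and the case $N=2$ is elementary~\cite{ZG,Ahmad}. In this section we solve the recursion of Ref.~\cite{ZG} for even $N\ge4$.

Let $\beta>1/2$. Then $a_c$ is the smallest $a$ at which $u''=a^2Ju$ has a symmetric solution with $u'(x_0)=0$. The ratio $r=u'/(au)$ must go from $r(0)=\tanh[(\beta-\frac12)a]$ to $r(N/2)=0$. From the center of a 0 facet to the next center it changes as $r\to(m_4r-m_3)/(m_1+m_2r)$, where
\[
 m_{1,4}=\cos\frac a2\cosh\frac a2\pm\sin\frac a2\sinh\frac a2,\qquad
 m_{2,3}=\sin\frac a2\cosh\frac a2\pm\cos\frac a2\sinh\frac a2 .
\]
In the following step $m_1$ and $m_4$ are exchanged. For $a\le\pi/2$ define $\theta\in(0,\pi/2]$ by
\begin{equation}
 \cos\theta=\cos a\cosh a .
\end{equation}
Then $m_1m_4=\cos^2(\theta/2)$ and $m_2m_3=\sin^2(\theta/2)$. Write $r=\sin\theta\tan\chi/(2m_2m_4)$ at the centers of 0 facets and $r=\sin\theta\tan\chi/(2m_1m_2)$ at the centers of $\pi$ facets. Each step becomes $\chi\to\chi-\theta/2$. For $\beta<1/2$ the flat state is $\pi$, the two kinds of facets exchange roles, and the edge solution continued to $x=0$ has $r(0)=\tan[(\frac12-\beta)a]$. Hence $a_c$ is the smallest positive root of
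\begin{equation}
 \sin\theta\,\tan\frac{N\theta}{4}=
 \begin{cases}
 (\sin a+\cos a\sinh a)\tanh[(\beta-\frac12)a],&\beta>\frac12,\\
 (\sinh a+\sin a\cosh a)\tan[(\frac12-\beta)a],&\beta<\frac12 .
 \end{cases} \label{ac}
\end{equation}
The left side is the smaller one at small $a$ and diverges at $\theta=2\pi/N$, so this root has $\theta<2\pi/N$. Since $\theta\simeq a^2/\sqrt3$, we obtain
\begin{equation}
 \lim_{N\to\infty}Na_c^2=4\sqrt3\,\arccos k,\qquad
 k=\frac1{\sqrt{1+B^2}},\qquad B=\sqrt3\,(2\beta-1). \label{acLim}
\end{equation}
This confirms the asymptotic formula in appendix B of Ref.~\cite{ZG}.

\section{Metastable states}
\label{Sec:am}

In this section we find $a_m$ for large $N$. We first relate the stable states to a limit problem, and then treat $\beta\ne1/2$ and $\beta=1/2$ in turn.

\subsection{Slow variables}
\label{Sec:Slow}

Put $\delta=a^2/\sqrt{12}$, $\sigma=(-1)^N$ and $s(x)=\sqrt{12}\,(\frac12+\int_{1/2}^xJ\,dx)$. On the inner facets $s$ is a triangular wave of period 2 with $\langle s\rangle=0$ and $\langle s^2\rangle=1$. At the ends $s(x_0)=-B$ and $s(x_{N+1})=\sigma B$. The differential equation (\ref{sG}) is equivalent to
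\begin{equation}
 \mu'=\delta\,(p+s\sin\mu),\qquad p'=-\delta\, s\,(p+s\sin\mu)\cos\mu . \label{slow}
\end{equation}
We write this as $z'=\delta f(z,x)$ with $z=(\mu,p)$. The average of $f$ is $\bar f=(p,-\sin\mu\cos\mu)$.

Consider the solution with $\mu(x_0)=\alpha$ and $\mu'(x_0)=0$. Let $u_N=\partial\mu/\partial\alpha$ and $F_N(\alpha)=\mu'(x_{N+1})/\delta$. The static states correspond one to one to the zeros of $F_N$ in $[0,\pi]$. By Sturm's theorem, $Q_\mu\ge0$ if and only if $u_N>0$ on the whole junction and $\partial_\alpha F_N\ge0$. If the last inequality is strict, then $Q_\mu>0$.

Let $N\to\infty$ with fixed parity and $N\delta\to\ell\in[0,\infty)$. By the averaging theorem~\cite{SVM}, solutions of $z'=\delta f$ and $z'=\delta\bar f$ with the same initial value differ by $O(\delta)$ on bounded intervals of $y=\delta x$. The edge facets add only $O(\delta)$. We apply the theorem to Eq.~(\ref{slow}) together with its linearization. Then $\mu$, $u_N$, $F_N$ and $\partial_\alpha F_N$ converge, uniformly in $\alpha$, to $\psi$, $u=\partial_\alpha\psi$, $F$ and $F_\alpha$, where
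\begin{equation}
 \begin{gathered}
 \dot\psi=p,\qquad \dot p=-\sin\psi\cos\psi,\qquad \psi(0)=\alpha,\qquad p(0)=B\sin\alpha,\\
 F(\alpha)=p(\ell)+\sigma B\sin\psi(\ell),
 \end{gathered} \label{lim}
\end{equation}
and the dot denotes $d/dy$. This is the coarse-grained problem of Refs.~\cite{Mints,BK,Moshe} for our geometry.

Any sequence of metastable states has a subsequence that converges to a solution with $F=0$, $F_\alpha\ge0$ and $u\ge0$. In fact $u>0$ on $[0,\ell]$. An interior zero would be a double zero of a nontrivial solution of a second-order linear equation, and $u(\ell)=0$ would give $F_\alpha=\dot u(\ell)<0$.

By section~\ref{Sec:GS}, $\psi$ equals a multiple of $\pi$ somewhere. However, \emph{$\alpha$ cannot tend to a multiple $j\pi$}. If it did, $(\mu-j\pi)/(\alpha-j\pi)$ would converge uniformly to $u>0$, and $\mu$ would stay close to $j\pi$ without reaching it.

\subsection{All stable states for $\beta\neq1/2$}

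A shift of $\psi$ by $\pi$ reverses the sign of $B$ in Eq.~(\ref{lim}). We may therefore take $B>0$ and $0<\alpha<\pi$, so that $p(0)>0$. The first integral and its derivative with respect to $\alpha$ are
\begin{equation}
 p^2+\sin^2\psi=\frac{\sin^2\alpha}{k^2},\qquad
 p\dot u-\dot pu=\frac{\sin2\alpha}{2k^2}. \label{Wr}
\end{equation}
When $F=0$, the first relation gives $|\sin\psi(\ell)|=\sin\alpha$ and $|p(\ell)|=p(0)$. Inserting $\dot u(\ell)=F_\alpha-\sigma Bu(\ell)\cos\psi(\ell)$ in the second gives
\begin{equation}
 2k^2p(\ell)F_\alpha=\sin2\alpha-u(\ell)\sin2\psi(\ell). \label{key}
\end{equation}
We use these relations to list the possible limits of metastable states.

\emph{The function $p$ has a zero.} At its first zero $\dot p<0$. Since $u>0$, Eq.~(\ref{Wr}) gives $\alpha<\pi/2$, and then $\dot p<0$ at every zero. So there is only one zero, and the orbit stays in $|\psi|<\pi/2$. To reach a multiple of $\pi$ it must descend through $0$. It then ends at $\psi(\ell)=-\alpha$ with $p(\ell)<0$, and Eq.~(\ref{key}) gives $F_\alpha<0$. This case is excluded.

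\emph{The function $p$ is positive.} Now $p(\ell)=p(0)$. By Eq.~(\ref{Wr}), the derivative of $u/p$, and hence $u(\ell)-1$, has the sign of $\sin2\alpha$. If $\sin2\psi(\ell)=\sin2\alpha\ne0$, Eq.~(\ref{key}) again gives $F_\alpha<0$. Therefore $\sin2\psi(\ell)=-\sin2\alpha$, that is,
\[
 \psi(\ell)=n\pi-\alpha,\qquad 2k^2p(\ell)F_\alpha=[1+u(\ell)]\sin2\alpha .
\]
Stability requires $\alpha\le\pi/2$, and $F=0$ requires $(-1)^n=\sigma$. The phase reaches a multiple of $\pi$ only if $n\ge2$, which needs $\sin\alpha>k$. The length of this solution is
\begin{equation}
 \ell=\int_\alpha^{n\pi-\alpha}\frac{k\,d\psi}{\sqrt{\sin^2\alpha-k^2\sin^2\psi}} . \label{len}
\end{equation}
As $\alpha$ grows from $\arcsin k$ to $\pi/2$, both the integrand and the interval decrease. The integral falls strictly from infinity to
\begin{equation}
 \ell_n=2(n-1)\,kK(k),\qquad n\ge2,\quad n\equiv N\pmod 2, \label{ln}
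\end{equation}
where $K$ is the complete elliptic integral of the first kind with modulus $k$.

Conversely, for $\ell>\ell_n$ Eq.~(\ref{len}) has exactly one root $\alpha_n<\pi/2$. At this root $u/p$ increases, so $u>0$ and $F_\alpha>0$. Since $F_N\to F$ together with its derivative, $F_N$ has exactly one zero near $\alpha_n$ for large $N$. The corresponding state has $Q_\mu>0$ and crosses a multiple of $\pi$, so it is metastable.

We have proved the following. \emph{Let $\beta\ne1/2$, and let $N\to\infty$ with fixed parity and $Na^2/\sqrt{12}\to\ell$, where $\ell$ is not one of the numbers (\ref{ln}). For all large $N$ the junction has exactly one metastable state for each $\ell_n<\ell$, and no others.} The flux of this state tends to $n/2-\alpha_n/\pi$ flux quanta. In particular,
\begin{equation}
 \lim_{N\to\infty}Na_m^2=
 \begin{cases}4\sqrt3\,kK(k),&N\text{ even},\\ 8\sqrt3\,kK(k),&N\text{ odd}.\end{cases} \label{am}
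\end{equation}

For even $N$, Eqs.~(\ref{acLim}) and (\ref{am}) give $(a_m/a_c)^2\to kK(k)/\arccos k$, an increasing function of $k$. For equal facets $k=1/2$, and $K(1/2)<\pi/\sqrt3<2\pi/3$. Thus $a_m<a_c$ for every $\beta\ge1$ and all large even $N$. The tabulated value $K(1/2)\approx1.6858$ gives $a_m/a_c\to0.897\ldots$ at $\beta=1$.

\subsection{Change of exponent at $\beta=1/2$}
\label{Sec:Half}

As $\beta\to1/2$ we have $k\to1$, and the limits (\ref{am}) diverge. At $\beta=1/2$ the edges no longer hold a vortex inside the junction, and only pinning by the facets can do so. In appendix~\ref{App:Low} we prove that $a_m\ge cN^{-1/4}$. Here we construct a metastable state on the same scale, by constrained minimization as in the Frenkel--Kontorova model~\cite{Aubry}.

The junction is now $[0,N]$, with $J=\sgn\cos\pi x$. Take the ground state on $[0,1]$ and continue it to an even function $g$ of period 2. By section~\ref{Sec:GS}, $g$ is the ground state for every $N$. The function $w$ vanishes at the integers, so $I=E-E[g]$ on every interval with integer ends. Let $D_+(M)$ be the minimum of $I$ on $[0,M]$ under the condition $\mu(0)=0$. Let $D_-(M)$ be the same quantity for $-J$, and let $D_\pm$ be the values for $M=\infty$. The difference $\Delta(\delta)=D_+-D_-$ measures the Peierls--Nabarro barrier. In appendix~\ref{App:Pin} we prove three properties:
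\begin{enumerate}
 \item[(i)] For $\delta\le1$ and integer $M$, $0\le D_\pm-D_\pm(M)\le Ce^{-c\delta M}$.
 \item[(ii)] $\Delta$ does not vanish identically on any interval of positive $\delta$.
 \item[(iii)] For some $C_0>0$ and $0<\nu<1$, $\Delta(1/Z)$ continues analytically to the domain $\re Z>C_0|Z|^\nu$, and $|\Delta|\le2$ there.
\end{enumerate}

These properties prevent $\Delta$ from being too small. For $\re\omega>0$ put $Z=\omega+A(1+\omega)^\nu$. Then
\[
 \re Z\ge A\cos(\pi\nu/2)\,|1+\omega|^\nu,\qquad |Z|\le(1+A)|1+\omega| ,
\]
so $Z$ lies in the domain (iii) if $A$ is large. Thus $\Psi(\omega)=\Delta(1/Z)/2$ is analytic in the right half-plane, $|\Psi|\le1$, and $\Psi(\omega_0)\ne0$ at some point $\omega_0$. The two-constants theorem~\cite{Ransford} gives
\[
 \ln|\Psi(\omega_0)|\le H_T\,\ln\max_{T\le\omega\le2T}|\Psi(\omega)| ,
\]
where $H_T$ is the harmonic measure of the slit $[T,2T]$ in the slit half-plane, seen from $\omega_0$. By scaling, $H_T$ is the harmonic measure of $[1,2]$ seen from $\omega_0/T$. Hopf's boundary lemma then gives $H_T\ge c/T$. Hence for every large $T$ there is a $\delta$ with
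\begin{equation}
 \frac1{3T}\le\delta\le\frac1T,\qquad |\Delta(\delta)|\ge e^{-CT}. \label{PN}
\end{equation}

Take this $\delta$ for $T=\epsilon\sqrt N$. For an integer $m$, let $W(m)$ be the minimum of $I$ on $[0,N]$ under the condition $\mu(m)=0$. For $N/3\le m\le2N/3$, property (i) gives
\[
 W(m)=D_\pm(m)+D_\pm(N-m)=2D_\pm+O\big(e^{-c\sqrt N/\epsilon}\big),
\]
with the upper sign for even $m$. For a small fixed $\epsilon$ the error is negligible compared with $|\Delta|\ge e^{-C\epsilon\sqrt N}$. So for large $N$ there is an $m$ with $W(m)<W(m-1)$ and $W(m)<W(m+1)$.

Now minimize $E$ over the functions that vanish somewhere in $[m-1,m+1]$. This set is weakly closed, so a minimizer exists. It does not vanish at $m\pm1$, even after folding, because its value of $I$ is at most $W(m)$. Fold it and reverse its sign to the left of one of its zeros in this interval. We obtain a minimizer with $\mu(m-1)<0<\mu(m+1)$. Every nearby function also vanishes in the interval, so this is an unconstrained local minimum of $E$. It changes sign and is therefore metastable. Its facet length satisfies $a^2=\sqrt{12}\,\delta\le C/\sqrt N$.

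Together with appendix~\ref{App:Low}, this proves that \emph{for $\beta=1/2$ and all large $N$}
\begin{equation}
 c\,N^{-1/4}\le a_m\le C\,N^{-1/4}. \label{quarter}
\end{equation}

\section{Conclusions}
\label{Sec:Concl}

We have extended the bifurcation diagram of a multifacet 0-$\pi$ LJJ beyond its first bifurcation. The ground state is always unique, but it is guaranteed to be the only stable state only below a second crossover distance $a_m$. Our results are as follows.
\begin{itemize}
 \item For $\beta\ne1/2$ and large $N$, all metastable states on the scale $a\sim N^{-1/2}$ are given by Eqs.~(\ref{len}) and (\ref{ln}), and $a_m$ by Eq.~(\ref{am}).
 \item For $\beta\ge1$ and large even $N$, $a_m<a_c$. A stable state with trapped flux then coexists with the flat ground state, in contrast to the diagram of Ref.~\cite{ZG}.
 \item For $\beta=1/2$, $a_m$ is of order $N^{-1/4}$. Half-length edge facets therefore keep the junction monostable up to $N\sim a^{-4}$ facets, instead of $N\sim a^{-2}$.
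 \item The distance $a_c$ solves the single equation (\ref{ac}). Above it, the ground state is AFM ordered for all $N$ and $a$ if and only if $\beta\le1$.
\end{itemize}

We have not determined the constants in Eq.~(\ref{quarter}). Also, its upper bound gives a metastable state at some $a\le CN^{-1/4}$, not at every larger $a$. Both questions call for the precise asymptotics of $\Delta(\delta)$. It would also be interesting to follow $a_m$ in an applied field and for unequal edge facets.

\appendix

\section{Lower bound on $a_m$ for $\beta=1/2$}
\label{App:Low}

The map of Eq.~(\ref{slow}) over one period is $P(z)=z+2\delta\bar f(z)+O(\delta^2)$. It is analytic in $\delta$, and in $z$ on a complex neighborhood of the cylinder $|p|\le3$. We use the interpolation theorem for such maps~\cite{Neishtadt}: there is an analytic vector field $G=\bar f+O(\delta)$ on the cylinder whose flow over the time $2\delta$ differs from $P$ by $O(e^{-c_0/\delta})$ on a fixed smaller complex neighborhood, with $c_0>0$. A flow preserves its own vector field, so Cauchy's estimate gives
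\begin{equation}
 DP(z)\,G(z)=G(P(z))+O(e^{-c_0/\delta}). \label{inv}
\end{equation}
Let $S(\mu,p)=(\mu,-p)$. Since $s$ is odd, $SPS=P^{-1}$, and so $-SG(Sz)=\bar f+O(\delta)$ also satisfies Eq.~(\ref{inv}). We replace $G$ by the mean of these two fields. Its first component then vanishes at $p=0$.

Suppose that the lower bound in Eq.~(\ref{quarter}) fails. Then metastable states exist along a sequence with $N\to\infty$ and $N\delta^2\to0$. Reflect each state about $x=N$. This gives a solution on $[0,2N]$ with $z(2N)=z(0)$, and with $Q_\mu\ge0$, because this holds on each half. The quantity $p^2+\sin^2\mu$ changes by $O(\delta^2)$ per period, so $|p|\le2$ throughout.

Let $Y$ solve the linearization of Eq.~(\ref{slow}) with $Y(0)=G(z(0))=(0,\gamma)$. Iterating Eq.~(\ref{inv}), we get for $0\le m\le N$ and large $N$
\[
 |Y(2m)-G(z(2m))|\le CNe^{CN\delta-c_0/\delta}\le\eta,\qquad \eta=e^{-c_0/(2\delta)} .
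\]
The first component obeys $Y_1''=a^2JY_1\cos\mu$, with $Y_1(0)=0$, $Y_1'(0)=\delta\gamma$, $|Y_1(2N)|\le\eta$ and $|Y_1'(2N)|\le C\delta$. Let $\phi=\max(1-x,0)$, so that $Q_\mu[\phi]\le2$. Integration by parts gives $Q_\mu[Y_1]\le C\delta\eta$ and, for the associated bilinear form, $Q_\mu(Y_1,\phi)=-\delta\gamma$. The Cauchy--Schwarz inequality for $Q_\mu\ge0$ now yields $\gamma^2\le C\eta/\delta$. Consequently
\[
 |G(z(2m))|\le e^{CN\delta}|\gamma|+\eta\to0
\]
uniformly in $m$.

Along a subsequence, the whole orbit therefore converges to a single zero of $\bar f$. Since $\mu$ reaches a multiple of $\pi$, this zero is $(j\pi,0)$. If $N\delta$ has a bounded subsequence, this contradicts the last paragraph of section~\ref{Sec:Slow}. Otherwise $u_N\to\cos y$ on $0\le y\le2$, so $u_N$ changes sign and the state is unstable. This proves the bound.

\section{Properties of the pinning energy}
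\label{App:Pin}

Except where stated, the arguments apply equally to $J$ and $-J$. Uniqueness gives $g(1-x)=\pi-g(x)$. For small $\delta$ the ground state thus has $g=\pi/2+O(\delta)$, $p=O(\delta)$ and $w=\delta s+O(\delta^2)$.

\subsection{Dependence on the length}

By folding we may assume $0\le\mu\le\pi$. Put $v=\mu-g$. Since $g$ stays away from $0$ and $\pi$, we have $|\cos\mu-\cos g|\ge c|v|$. Also $\mu'-w\sin\mu=v'-w(\sin\mu-\sin g)$. The integrand of Eq.~(\ref{I}) is therefore comparable to $v'^2+w^2v^2$. On a unit cell $|w|\le C\delta$, $\int w^2dx\ge c\delta^2$ and $\max v^2\le2\min v^2+2\int v'^2dx$. Hence on any union of cells
\begin{equation}
 c\int(v'^2+\delta^2v^2)\,dx\le I\le C\int(v'^2+\delta^2v^2)\,dx, \label{coer}
\end{equation}
with constants that are uniform for bounded $\delta$.

Take the minimizer on $[0,M]$, and let $I_m$ be the part of its $I$ that comes from $[m,M]$. Put $d=\lceil1/\delta\rceil$. Multiply $v$ by a cutoff that falls linearly from 1 to 0 on $[m,m+d]$. Minimality and Eq.~(\ref{coer}) give $I_m\le C(I_m-I_{m+d})$, that is, $I_{m+d}\le(1-1/C)I_m$. The trial function $v=-g(0)\max(1-x/d,0)$ gives $I_0\le D_\pm\le C\delta$. Hence $I_m\le Ce^{-c\delta m}$. The cutoff with $m=M-d$ produces a trial function on the half-line, so $D_\pm\le D_\pm(M)+CI_{M-d}$. The inequality $D_\pm(M)\le D_\pm$ and the case $M<d$ are immediate. This proves (i).

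\subsection{Real facet lengths}

By Eq.~(\ref{coer}) there is a minimizer $h$ on the half-line with $h-g\in H^1$. It solves the differential equation (\ref{sG}), with $h(0)=0$, $h'(0)>0$, and $0<h<\pi$ for $x>0$. Conversely, any solution with these properties is the minimizer. This follows from Eq.~(\ref{Id}) with $h$ in place of $g$. The boundary term vanishes at $0$, where $h'/\sin h=O(1/x)$ and $\cos\mu-\cos h=o(x)$, and at infinity, where $\mu-h\to0$.

In the same way Eq.~(\ref{Qg}) shows that $Q_h$ has no zero mode with $u(0)=0$. It differs from the coercive form $Q_g$ by a potential that vanishes at infinity, so the linearized operator is invertible. We apply the analytic implicit function theorem first to $g$ on $[0,1]$, and then to $h-g$ in $H^2$. The resulting branch keeps the properties listed above and so consists of minimizers. Hence $\Delta$ is real analytic for all $\delta>0$.

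It remains to find one point with $\Delta\ne0$. Let $a\to\infty$, and add $a^2$ to the energy density to make it nonnegative. A single semifluxon has energy $(8-4\sqrt2)a$~\cite{GKK}, and this bounds the energy of $g$ on $[0,1]$.

For $+J$, the function $g$ increases on $[0,\frac12]$, so this bound forces $g(0)\to0$. The trial function $g-g(0)\max(1-ax,0)$ then gives $D_+\le a\,g(0)^2=o(a)$.

For $-J$, the density on $[0,\frac12]$ is $\frac12\mu'^2+2a^2\cos^2(\mu/2)\ge2a|\mu'\cos(\mu/2)|$. A folded phase that starts at $0$ either stays below $\pi-\epsilon$ there, at a cost of order $a^2$, or reaches $\pi-\epsilon$, at a cost of at least $4a\cos(\epsilon/2)$. Hence $D_-\ge D_-(1)\ge[4\sqrt2-4-o(1)]a$. So $\Delta<0$ for large $a$, which proves (ii).

\subsection{Complex facet lengths}

Let $\kappa=\re\delta/|\delta|>0$. We write $\Pi$ for any bound of the form $C\kappa^{-q}$, and assume $\Pi|\delta|<1$ with sufficiently large $C$ and $q$. For $Z=1/\delta$ this is a domain of the form (iii), with $\nu=1-1/q$.

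The substitution $z=\zeta+\delta\int_0^x[f(\zeta,x')-\bar f(\zeta)]\,dx'$ is the identity at $x=0$. It turns Eq.~(\ref{slow}) into
\[
 \zeta'=\delta\left[\bar f(\zeta)+\delta R(\zeta,x,\delta)\right],
\]
where $R$ is periodic in $x$ and analytic in $\zeta$ and $\delta$. The averaged system has the separatrix $\zeta_0(y)=(\psi,p)$ with
\[
 \sin\psi=\tanh y,\qquad \cos\psi=p=\sech y ,
\]
which runs from $(0,1)$ to the saddle $\zeta_*=(\pi/2,0)$. We follow it along the ray $y=\delta x$, $x\ge0$. The formula $|\cosh y|^2=\sinh^2(\re y)+\cos^2(\mathrm{Im}\,y)$, used separately for $|y|\le1$ and $|y|\ge1$, gives $|\cosh y|\ge c\kappa e^{\kappa|y|}$. Hence $\bar f$, $R$ and their first two derivatives in $\zeta$ are bounded by $\Pi$ within unit distance of this curve.

The linearization of the averaged system is $\ddot u=(1-2\sech^2y)u$. It has the solutions
\[
 u_1=\sech y,\qquad u_2=\tfrac12(\sinh y+y\sech y),
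\]
with unit Wronskian and $u_2(0)=0$. Together with their derivatives, they are bounded by $\Pi e^{-\kappa|y|}$ and $\Pi e^{\kappa|y|}$, respectively. So the Green matrix on the ray, with the first component prescribed at $y=0$, is bounded by $\Pi e^{-\kappa|y-y'|}$. The same bound holds on the whole line for the linearization at $\zeta_*$, whose solutions are $e^{\pm y}$.

The contraction principle now gives a unique solution $\zeta_*+\zeta_1(x)$ that stays near the saddle for all real $x$, and $|\zeta_1|\le\Pi|\delta|$. On the half-line we look for a second solution $\zeta_0+\zeta_1+\rho$, where the first component of $\zeta_1+\rho$ vanishes at $x=0$. The equation for $\rho$ is
\[
 \dot\rho-D\bar f(\zeta_0)\rho=\Gamma(\zeta_0)-\Gamma(\zeta_*)+\mathcal N(\rho),\qquad
 \Gamma(\zeta)=(\bar f+\delta R)(\zeta+\zeta_1)-\bar f(\zeta).
\]
Here $\mathcal N(0)=0$, and $\mathcal N$ has Lipschitz constant $\Pi(|\delta|+|\rho|)$. Integrating $|D\Gamma|\le\Pi|\delta|$ along the separatrix gives $|\Gamma(\zeta_0)-\Gamma(\zeta_*)|\le\Pi|\delta|e^{-\kappa|y|}$. In the norm $\sup e^{\kappa|y|/2}|\rho|$ the Green operator is bounded by $\Pi$. A second contraction therefore gives a solution with
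\[
 |\rho|\le\Pi|\delta|\,e^{-\kappa|y|/2}.
\]
Both solutions are analytic in $\delta$ for each $x$, as locally uniform limits of analytic iterates.

For small real $\delta$ the first solution is $g$, by uniqueness near the saddle. The phase of the second is $\psi(\delta x)+O(\delta)$, so it lies in $(0,\pi)$ for $x\ge C$. For $x\le C$ it grows from zero with derivative $\delta[1+O(\delta)]$. By the previous subsection it is the minimizer $h$.

Inserting the two solutions in Eq.~(\ref{I}) thus continues $D_\pm=I[h]$ analytically. The integrand is bounded by $\Pi|\delta|^2e^{-\kappa|\delta|x}$, so $|D_\pm|\le\Pi|\delta|\le1$. This proves (iii).

\end{document}
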